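# From Decidability to Quantifier-Free Interpolation: What Can and Cannot Be Repaired

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpolation-based verification relies on quantifier-free interpolants, and many decidable theories lack them. The usual remedy is to add symbols until the theory has strong amalgamation, while keeping satisfiability decidable. We show that this remedy can fail. There is a finitely axiomatized extension of integer difference logic, with satisfiability in NP, all of whose conservative extensions with quantifier-free interpolation are undecidable. Even the Nelson–Oppen combination of two interpolating theories can be beyond repair. We then show that the only obstacle is the totality of operations: if terms may be undefined, *every* decidable theory has a decidable extension with strong amalgamation. Finally, we give sufficient conditions for keeping the operations total, and we repair associative-commutative symbols and commutative rings.

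## 1 Introduction

Model checkers build invariants from interpolants and pass them back to an SMT solver [20]. The background theory must therefore have both quantifier-free interpolants and a decidable quantifier-free fragment. This paper asks whether the first property can always be obtained without losing the second.

We start from the work of Bruttomesso, Ghilardi and Ranise [5]. They proved that quantifier-free interpolation passes to disjoint unions of stably infinite theories with the *strong sub-amalgamation* property, also called *equality interpolating* theories. They also proved that this property is necessary for combination with free symbols.

Theories are seldom given in this form, so one first enriches their signatures. Presburger arithmetic needs division by constants [4, 5], arrays need a function `diff` [6], and richer array theories need further functions [9, 19]. Borrowing a word from [2], we call such an enrichment a *repair*. Repairing the components and then combining them is the standard route to complete interpolation procedures.

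If decidability is ignored, Skolemization repairs every theory. But it makes all first-order formulae quantifier-free, which is too much for theories such as strings or multisets. The question is whether a more careful choice of symbols always exists. Our answer has four parts.

(*a*) *Some theories cannot be repaired.* Five clauses over integer difference logic give a theory in NP that has no decidable conservative extension with quantifier-free interpolants, whatever sorts, symbols and axioms are added (Section 3).

(*b*) *Combination can destroy interpolation beyond repair.* There is a decidable, stably infinite theory with quantifier-free interpolation whose disjoint union with integer difference logic cannot be repaired. In particular, the gap found in [5] between amalgamation and strong amalgamation cannot always be closed (Section 3.1).

(*c*) *Every decidable theory can be repaired if its operations may be partial.* The resulting theory is decidable, stably infinite and equality interpolating, so it meets all the hypotheses of the combination algorithm of [5] (Section 4).

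(*d*) *Operations can be kept total* for universal theories that have decidable $\forall\exists$-consequences and are either Horn or stable (Section 5).

The difficulty in (*a*) and (*b*) is that interpolants are not unique, so we cannot know what the new symbols mean. We use a property that every interpolant must have when a machine rejects, and that no formula at all can have when it accepts. Proofs are collected in Appendix A.

## 2 Formal Preliminaries

We use many-sorted first-order logic with equality. Signatures are computable and have finitely many sorts, and the sorts of a model are non-empty. For tuples of terms, $\bar t\cap\bar v\neq\emptyset$ is the disjunction of the well-sorted equalities $t_i=v_j$. A conjunction of literals is *flat* if predicates are applied only to variables and function symbols occur only in equations $h(\bar x)=y$.

**Theories and decidability.** We call $T$ *decidable* if $SMT(T)$, the $T$-satisfiability problem for **quantifier-free** formulae, is decidable. It is *stably infinite* if every $T$-satisfiable quantifier-free formula has a model of $T$ in which all sorts are infinite.

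Let $T_1,T_2$ be stably infinite with disjoint signatures, and let $\varphi_i$ be a quantifier-free formula of $T_i$. Then $\varphi_1\wedge\varphi_2$ is $(T_1\cup T_2)$-satisfiable iff some arrangement of the shared variables, fixing which of them are equal, is $T_i$-consistent with $\varphi_i$ for $i=1,2$ [17].

We write $\mathcal{IDL}$ for integer difference logic, the theory of $(\mathbb Z,0,succ,pred,<)$. It has finitely many universal axioms and quantifier elimination [5]. Its SMT problem is in NP, also in the presence of free symbols.

**Interpolation and amalgamation.** A theory $T$ has *quantifier-free interpolation* if, for quantifier-free $\delta_1(\bar x,\bar y)$ and $\delta_2(\bar x,\bar z)$ with $T$-unsatisfiable conjunction, there is a quantifier-free $\theta(\bar x)$ with $\delta_1\vdash_T\theta$ and $\delta_2\vdash_T\neg\theta$. It is *equality interpolating* if moreover, whenever quantifier-free formulae satisfy
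$$\delta_1(\bar x,\bar z_1,\bar y_1)\wedge\delta_2(\bar x,\bar z_2,\bar y_2)\vdash_T\bar y_1\cap\bar y_2\neq\emptyset,$$
there are terms $\bar v(\bar x)$ with $\delta_1\wedge\delta_2\vdash_T\bar y_1\bar y_2\cap\bar v\neq\emptyset$.

The theory has *sub-amalgamation* if any two models with a common substructure $\mathcal A$ embed into a third model by embeddings that agree on $\mathcal A$. It has *strong* sub-amalgamation if the two images can be made to meet only in the image of $\mathcal A$.

**Theorem 2.1** ([5]).

1. *Quantifier-free interpolation is equivalent to sub-amalgamation.*
2. *Equality interpolation is equivalent to strong sub-amalgamation.*
3. *Universal theories with quantifier elimination are equality interpolating.*
4. *The union of two signature-disjoint, stably infinite, equality interpolating theories is equality interpolating.*

**Inseparable sets.** Let $U$ and $V$ be the sets of those $e$ for which the $e$-th Turing machine, on input $e$, outputs $0$ and $1$ respectively. No computable set contains $U$ and is disjoint from $V$. An oracle computes such a separating set iff it computes a member of every non-empty $\Pi^0_1$ class of sets. These oracles are said to have *PA degree* [21].

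## 3 Repairs and their limits

**Definition 3.1.** Let $T$ have signature $\Sigma$. A theory $T^*$ in a signature $\Sigma^*\supseteq\Sigma$ is *conservative* over $T$ if the same quantifier-free $\Sigma$-formulae are satisfiable in $T$ and in $T^*$. It is a *repair* of $T$ if it is also decidable and has quantifier-free interpolation. A repair is *strong* if it is equality interpolating.

The definition is deliberately liberal. There may be new sorts and infinitely many new symbols, the symbols need not be definable, and the models of $T$ need not expand to models of $T^*$. In any repair, interpolants can be computed by enumeration.

**Theorem 3.2.** *There is a finitely axiomatized universal theory $T_{inv}$ such that $SMT(T_{inv})$ is in NP and $T_{inv}$ has no repair.*

To define it, fix a deterministic two-counter machine that, started in the configuration $c_e=(0,2^e,0)$, rejects if $e\in U$ and accepts if $e\in V$ [16]. A configuration is a triple of integers: a state and two counters. In this example, $x,y,z$ stand for such triples.

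The transition function $f$ is defined by cases in $\mathcal{IDL}$. It fixes the accepting and the rejecting configurations, as well as the triples whose first entry is not a state. The formulae $Acc(x)$ and $Rej(x)$ test the state.

To $\mathcal{IDL}$ and the definition of $f$ we add a sort of *keys*, with variables $t,u$ and a constant $w$. We also add a triple of functions $p(t)$, a key-valued function $g(x,t)$, and predicates $D(x)$ and $I(t,x)$. The remaining axioms of $T_{inv}$ are

$$
\begin{aligned}
&(1)\quad p(t)=p(u)\to t=u,\\
&(2)\quad (Rej(x)\vee f(x)=p(t))\to p(g(x,t))=x,\\
&(3)\quad I(t,p(t)),\\
&(4)\quad I(t,x)\wedge D(x)\to I(t,f(x)),\\
&(5)\quad I(t,x)\to\neg Acc(x).
\end{aligned}
$$

Think of a system that runs the machine but may move only from configurations in $D$. A key $t$ gives access to an inductive invariant $I(t,\cdot)$, which shows that this system does not accept from $p(t)$. Since keys are unique, interpolation forces the invariant to be expressible from $p(t)$ alone. One can then test it for inductiveness without knowing whether a key exists, and this test separates $U$ from $V$.

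The proof uses a single interpolant and never uses that it is quantifier-free. So it also rules out every decidable class of *quantified* interpolants that contains the atoms and is closed under Boolean connectives and substitution of terms.

We also obtain the exact worst-case cost of restoring interpolation.

**Corollary 3.3.** *An oracle $X$ has PA degree iff every decidable theory has a conservative extension with quantifier-free interpolation that is decidable relative to $X$. The same holds for equality interpolation.*

### 3.1 Combination beyond repair

Interpolation is known to fail for some unions of interpolating theories, such as Presburger arithmetic with free symbols [4]. That failure disappears once the missing functions are added. In general it does not.

**Theorem 3.4.** *There is a universal, decidable, stably infinite theory $T_{link}$ with quantifier-free interpolation such that*

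1. *$T_{link}$ has no strong repair;*
2. *the disjoint union $T_{link}\cup\mathcal{IDL}$ is decidable and has no repair.*

We spread the "cuff links" of [5, Appendix F] over a grid. There are two sorts, *points* (variable $x$) and *links* (variables $t,u$). In part 2, $\mathcal{IDL}$ lives on the links.

Fix effective enumerations of $U$ and $V$ in which $e$ appears at most once, and only after step $e$. Let $U_k$ and $V_k$ contain the numbers enumerated at step $k$. The signature consists of:

- functions $a,b,a^{-1},b^{-1}$ on each sort;
- a function $t\mapsto t'$ on links, a projection $p$ from links to points, and a link $\ell_0$;
- predicates $Tw$ ("twisted") and $Q_e$, for $e\in\mathbb N$, on points;
- a function $\ell_{e,k}$ from points to links whenever $e\in U_k$.

Let $Tor_k(x)$ say that $a^k(x)=b^k(x)=x$, that the points $a^ib^j(x)$ with $0\le i,j<k$ are distinct, and that exactly one of them is twisted. The axioms are as follows.

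- **(L1)** The functions $a,b$ are permutations with inverses $a^{-1},b^{-1}$. They commute with $p$ and with $'$, and they commute with each other on points. The $Q_e$ are pairwise disjoint and invariant under $a,b$.
- **(L2)** $t''=t$, $\ t'\ne t$, and $p(t)=p(u)\leftrightarrow(u=t\vee u=t')$.
- **(L3)** $ab(t)=(ba(t))'$ if $Tw(p(t))$, and $ab(t)=ba(t)$ otherwise.
- **(L4)** For each $(i,j)\ne(0,0)$, $\ a^ib^j(x)=x\to\bigvee(Q_e(x)\wedge Tor_k(x))$. The disjunction ranges over the finitely many $(e,k)$ such that $e\in V_k$ and $k$ divides both $i$ and $j$.
- **(L5)** $p(\ell_{e,k}(x))=x$ if $Q_e(x)$, and $\ell_{e,k}(x)=\ell_0$ otherwise.

By (L4), each orbit of points under $a,b$ is either a copy of $\mathbb Z^2$, called a *plane*, or a finite *torus* with one twisted point. An order on the links selects one link from each pair, and interpolants must describe how the selected links fit together. On a torus, a parity count shows that no such description is possible.

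## 4 Repairs with partial operations

In both counterexamples, a total function produces a witness that no algorithm can foresee. Without functions, the obstacle disappears.

**Theorem 4.1.** *Let $T$ be a decidable theory with no function symbols other than finitely many constants. Then $T$ has a universal strong repair to which every model of $T$ expands.*

The repair itself introduces functions, because equality interpolation asks for terms. They enumerate small sets that meet all the solutions of a formula. We first add them as partial functions, which preserves decidability. A counting argument then shows that giving them a default value preserves amalgamation.

To treat arbitrary theories, we use a unary predicate $\downarrow$ ("is defined") on each sort. For quantifier-free $\varphi$, let $\varphi^\downarrow$ be the conjunction of $\varphi$ with the atoms $t{\downarrow}$ for all subterms $t$ of $\varphi$.

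**Definition 4.2.** A *partial repair* of a $\Sigma$-theory $T$ is a decidable, stably infinite, equality interpolating theory $T^*$, whose signature contains $\Sigma$ and $\downarrow$, such that

1. a quantifier-free $\Sigma$-formula $\varphi$ is $T$-satisfiable iff $\varphi^\downarrow$ is $T^*$-satisfiable;
2. every model of $T$ is the $\Sigma$-substructure of defined elements of some model of $T^*$.

Thus, if $\delta_1\wedge\delta_2$ is $T$-unsatisfiable, then $\delta_1^\downarrow$ and $\delta_2^\downarrow$ have an interpolant in $T^*$. By the second condition, it separates $\delta_1$ from $\delta_2$ on every model of $T$.

**Theorem 4.3.** *Every decidable theory $T$ has a partial repair $T^*$. If $SMT(T)$ is in NP, so is the restriction of $SMT(T^*)$ to any finite set of symbols.*

Partial repairs can be combined with theories whose operations stay total.

**Corollary 4.4.** *Let $T_1,T_2$ be signature-disjoint, decidable and stably infinite, with $T_2$ equality interpolating. Let $T_1^*$ be a partial repair of $T_1$ whose new symbols are fresh. Then $T_1^*\cup T_2$ is decidable and equality interpolating. For quantifier-free formulae $\varphi_i$ of $T_i$, the formula $\varphi_1\wedge\varphi_2$ is $(T_1\cup T_2)$-satisfiable iff $\varphi_1^\downarrow\wedge\varphi_2$ is $(T_1^*\cup T_2)$-satisfiable.*

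**Examples.** Theorem 4.3 applies to word equations [15], to linear integer arithmetic with divisibility between variables [14], and to multisets with cardinality constraints [18]. All three have undecidable first-order theories.

## 5 Repairs with total operations

We now give conditions under which no operation has to become partial. Call $T$ *quantifier-free stable* if, for every quantifier-free $\kappa(\bar x,\bar y,\bar z)$, there is an $m$ such that no model of $T$ contains tuples $\bar a,\bar b_1,\dots,\bar b_m,\bar c_1,\dots,\bar c_m$ with
$$\kappa(\bar a,\bar b_i,\bar c_j)\iff i\le j.\tag{6}$$

**Theorem 5.1.** *Let $T$ be a universal theory whose set of $\forall\exists$-consequences is computable. Suppose that $T$ is axiomatized by Horn clauses, or that it is quantifier-free stable. Then $T$ has a strong repair to which every model of $T$ expands.*

For these theories, deciding one quantifier alternation is therefore enough, whereas full Skolemization requires deciding all of them. The hypothesis cannot be weakened to decidability of $SMT(T)$. Indeed, $T_{link}$ is quantifier-free stable, because its symbols have arity at most one.

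**Examples.** Consider an associative-commutative symbol, that is, the theory of commutative semigroups. The formulae
$$y\cdot x_1=x_2\qquad\text{and}\qquad x_1\cdot z_1=x_1\cdot z_2\ \wedge\ x_2\cdot z_1\ne x_2\cdot z_2$$
are jointly unsatisfiable. Each of them is satisfiable with $x_1,x_2$ generating a free commutative semigroup, so they have no quantifier-free interpolant. The same pair refutes interpolation for commutative rings.

**Corollary 5.2.** *The theories of commutative semigroups and of commutative rings with $0\ne1$ have stably infinite strong repairs.*

Hence any number of associative-commutative symbols can be combined with linear arithmetic and free symbols by the method of [5].

The universal theory of a finitely generated free monoid is quantifier-free stable, since the monoid embeds in $SL_2(\mathbb C)$ and the field $\mathbb C$ is stable. Strings with *total* concatenation thus have a strong repair, provided that the $\forall\exists$-consequences of this universal theory are computable. We have not settled whether they are.

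## 6 Conclusion and Related Work

Repairing the components and then combining them is not a universal method, but it becomes one when terms may be undefined. Our counterexamples are built for the purpose, and we do not know whether a theory in common use lacks a repair. The construction of Section 4 is an existence result: its new predicates are little more than names for interpolants, and we make no claim about their value as invariants.

Kapur, Majumdar and Zarba [12] obtain quantified interpolants for all recursively enumerable theories, and quantifier-free ones from quantifier elimination. Repairs of array theories appear in [6, 9, 19]. Their iterated `diff` functions resemble the enumerating functions of Section 4. Totla and Wies [23] and Sofronie-Stokkermans [22] give sufficient conditions for interpolation in local theory extensions. To our knowledge, no decidable first-order theory was previously known to lack a repair.

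The closest negative results concern logics. Ten Cate and Comer [7] show that the least extension of two-variable logic with Craig interpolation is full first-order logic. Their extensions must be closed under substitution of formulae for predicates, which is not required of a repair.

Several ingredients come from elsewhere. Naming algebraic closure by functions in order to obtain strong amalgamation is familiar from structural Ramsey theory [11]. What Theorem 4.1 adds is a way to do so effectively, from a quantifier-free decision procedure alone. The amalgams in the Horn case and for rings rest on classical properties of pure embeddings [1, 13]. The stable case uses the standard ladder argument of stability theory, and the parity count on a torus is the one behind Tseitin's formulae.

## A Proofs

When amalgamating $\mathcal M_1$ and $\mathcal M_2$ over $\mathcal A$, we assume that their supports intersect exactly in $\mathcal A$. The tuples $\bar a$, $\bar b$, $\bar c$ then come from $\mathcal A$, from $\mathcal M_1\setminus\mathcal A$ and from $\mathcal M_2\setminus\mathcal A$ respectively. We also use freely that a conservative extension of $T$ proves every universal consequence of $T$.

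### A.1 Proofs for Section 3

**Lemma A.1.** *$SMT(T_{inv})$ is in NP. Moreover, every finite set of integer triples is the interpretation of $D$ in some model of $T_{inv}$.*

*Proof.* After guessing the truth values of atoms and naming subterms, the input is a flat conjunction $\varphi$ with key variables $t_1,\dots,t_n$. We may assume that it contains $w=t_1$ and equations $p(t_i)=y_i$ for all $i$. Let $d$ be the number of positive $D$-literals. Let $X$ consist of the $y_i$ and the triples occurring in $I$-literals.

Form $\varphi'$ by introducing variables for $f^j(x)$, where $x\in X$ and $j\le d+1$, and by adding these instances of the axioms:

- (1) and (3) for the $t_i$;
- (2) for the $g$-terms of $\varphi$;
- (4) and (5) for the $t_i$ and the $f^j(x)$ with $x\in X$, $j\le d$.

The formula $\varphi'$ has polynomial size. Its satisfiability modulo $\mathcal{IDL}$ and the definition of $f$, with $w,p,g,D,I$ free, is in NP. It is satisfiable in this sense whenever $\varphi$ is $T_{inv}$-satisfiable.

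Conversely, let $\varphi'$ hold in such a structure $\mathcal N$. We build a model of $T_{inv}$ on the same integer sort, identifying variables with their values.

Let $D_0$ be the set of triples in the positive $D$-literals of $\varphi$. Write $x\leadsto z$ if, for some $k\ge0$, we have $z=f^k(x)$ and $f^j(x)\in D_0$ for all $j<k$. For the least such $k$ these $k$ triples are distinct, so $k\le d$. Call $x$ *safe* if $x\leadsto z$ holds for no accepting $z$.

Rejecting triples are safe, since $f$ fixes them. If $f(x)$ is safe, then so is $x$, since $f$ also fixes accepting triples.

Let $I_0(y,z)$ hold if $y\leadsto z$, or if $\varphi$ has a positive literal $I(t_i,x)$ with $y_i=y$ and $x\leadsto z$. By the instances of (1) and (3)–(5),
$$I_0(y_i,z)\quad\text{implies}\quad\mathcal N\models I(t_i,z)\wedge\neg Acc(z).\tag{7}$$
In particular, each $y_i$ is safe.

Take the safe triples as keys and the inclusion as $p$. Interpret $t_i,w,D,I$ by $y_i,y_1,D_0,I_0$. By (1), the equalities among the $t_i$ are unchanged.

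Put $g(x,y)=x$ when $Rej(x)$ holds or $f(x)=y$. This value is safe, and by the instances of (2) it agrees with the $g$-equations of $\varphi$. In the remaining cases, let $g(x,y)$ be the value prescribed by $\varphi$ if there is one, and $y$ otherwise.

Axioms (1)–(4) hold by construction, and (5) follows from safety and (7). The negative $I$-literals of $\varphi$ hold by (7). The negative $D$-literals hold because $D_0\subseteq D^{\mathcal N}$. The other literals hold by construction.

For the second claim, carry out the same construction over $\mathbb Z$ with the given set as $D_0$, with $\leadsto$ as $I_0$, and with a rejecting triple as $w$. ∎

**Theorem 3.2.** *$T_{inv}$ has no repair.*

*Proof.* Let $T^*$ be conservative over $T_{inv}$ and have quantifier-free interpolation. By (1), the formulae
$$p(t)=y\wedge I(t,x)\qquad\text{and}\qquad p(u)=y\wedge\neg I(u,x)$$
are jointly unsatisfiable. Any interpolant $\theta(y,x)$ satisfies $T^*\vdash\theta(p(t),x)\leftrightarrow I(t,x)$. Fix one, and let $Inv_e(x)$ be the formula
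$$\theta(c_e,c_e)\ \wedge\ \big(\theta(c_e,x)\wedge D(x)\to\theta(c_e,f(x))\big)\ \wedge\ \big(\theta(c_e,x)\to\neg Acc(x)\big).$$

Suppose that $e\in U$, so that some $f^k(c_e)$ is rejecting. Define ground terms by $s_k=g(f^k(c_e),w)$ and $s_j=g(f^j(c_e),s_{j+1})$ for $j<k$. Axiom (2) and downward induction give $p(s_j)=f^j(c_e)$. Hence $\theta(c_e,x)$ is equivalent to $I(s_0,x)$, and (3)–(5) give $T^*\vdash Inv_e$.

Suppose that $e\in V$, so that some $f^k(c_e)$ is accepting. By Lemma A.1 and conservativity, some model of $T^*$ satisfies $D(f^j(c_e))$ for all $j<k$. If $Inv_e$ held there for all $x$, induction would give $\theta(c_e,f^k(c_e))$, and then $\neg Acc(f^k(c_e))$. So $T^*\nvdash Inv_e$.

Thus $SMT(T^*)$ computes a set separating $U$ from $V$, and is undecidable. ∎

*Proof of Corollary 3.3.* If $X$ decides a conservative interpolating extension of $T_{inv}$, the preceding proof shows that $X$ has PA degree.

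Conversely, let $X$ have PA degree and let $T$ be a decidable $\Sigma$-theory. In $\omega$ rounds, extend $\Sigma$ to a signature $\Sigma^*$ with a symbol $s_\delta$ for every quantifier-free $\Sigma^*$-formula $\delta(\bar x,y)$. Consider the sets $\Theta$ of universal $\Sigma^*$-sentences such that:

- $\Theta$ contains all the Skolem axioms $\delta(\bar x,y)\to\delta(\bar x,s_\delta(\bar x))$;
- $\Theta$ contains all its universal consequences;
- the $\Sigma$-sentences in $\Theta$ are exactly the universal consequences of $T$.

These sets form a $\Pi^0_1$ class, because $T$ is decidable. The class is non-empty, because every model of $T$ has a Skolem expansion. So $X$ computes a member $\Theta$, and hence decides $SMT(\Theta)$. This theory is conservative over $T$, is universal, and eliminates quantifiers. Theorem 2.1(3) applies. ∎

We turn to $T_{link}$. By (L1) and (L2), an orbit carries either no links or two links over each point. In the second case, choose a link $\sigma(x)$ over each point $x$. Put $\alpha(x)=0$ if $a(\sigma(x))=\sigma(a(x))$, and $\alpha(x)=1$ otherwise. Define $\beta$ from $b$ in the same way. Axiom (L3) then says exactly that
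$$\alpha(x)+\beta(a(x))+\beta(x)+\alpha(b(x))=Tw(x)\pmod 2.\tag{8}$$

**Lemma A.2.** *On a torus, (8) has no solution $\alpha,\beta$. Over a plane, links can always be added, uniquely up to an isomorphism fixing the points.*

*Proof.* Sum (8) over a torus. Every value of $\alpha$ and of $\beta$ occurs twice on the left, while the right-hand sides add up to $1$.

On a plane, take $\alpha=0$ and solve (8) for $\beta$ along each row. A solution defines a system of links on $\mathbb Z^2\times\{0,1\}$.

View a solution as a labelling of the edges of the grid. The difference of two solutions sums to zero around every unit square, hence around every closed walk. So there is a map $\gamma$ from points to $\{0,1\}$ such that the difference on each edge is the sum of $\gamma$ at its endpoints. Replacing $\sigma(x)$ by $\sigma(x)'$ wherever $\gamma(x)=1$ turns one solution into the other. ∎

**Lemma A.3.** *$T_{link}$ is stably infinite, has quantifier-free interpolation, and is decidable.*

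*Proof.* The orbit of $p(\ell_0)$ carries links, so it is a plane. Both sorts are therefore infinite in every model.

For sub-amalgamation, note that $\mathcal A$ consists of whole orbits, each with all or none of its links. Take the union of $\mathcal M_1$ and $\mathcal M_2$. If an orbit of $\mathcal A$ has links in both $\mathcal M_1$ and $\mathcal M_2$ but none in $\mathcal A$, identify the two systems of links by Lemma A.2. Since all symbols have arity at most one, this gives a structure into which both models embed. Every point has at most one pair of links, so (L2) holds. The other axioms have one variable and are inherited. Theorem 2.1(1) gives interpolation.

The axioms form a computable set, so the unsatisfiable formulae are recursively enumerable. It remains to enumerate the satisfiable ones. Call a model *simple* if it has finitely many orbits, and each plane has links and a choice $\sigma$ such that:

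- $\alpha$ and $\beta$ have finite support;
- $\sigma=\ell_{e,k}$ if the plane lies in $Q_e$ and $e\in U_k$.

A simple model has a finite description. It lists $\ell_0$, a pair $(e,k)$ with $e\in V_k$ for each torus, and, for each plane, the maps $\alpha,\beta$ and at most one label $e$. Every such description defines a model, whether or not the labels of the planes belong to $U$. Quantifier-free formulae can be evaluated effectively in it. So it suffices to show that a satisfiable quantifier-free formula $\varphi$ holds in a simple model.

Pass to the substructure generated by the values of the variables. It has finitely many orbits. Add links over the planes that lack them, and choose $\sigma$ so that the second condition holds. Let $Y$ be the finite set of points that are values of subterms of $\varphi$, or projections of such values. Reset $\alpha$ and $\beta$ to zero outside $Y$ and its neighbours, and redefine $Tw$ on the planes by (8). The result is a simple model in which the subterms and atoms of $\varphi$ keep their values. ∎

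**Theorem 3.4.** *$T_{link}$ has no strong repair, and the decidable theory $T_{link}\cup\mathcal{IDL}$ has no repair.*

*Proof.* By [17], the union is decidable and conservative over $T_{link}$. So let $T^*$ be either a strong repair of $T_{link}$ or a repair of the union. In both cases it is conservative over $T_{link}$.

We claim that there are quantifier-free formulae $\theta_a(x)$ and $\theta_b(x)$ with the following property. In every model of $T^*$ and on every orbit with links, they define $\alpha$ and $\beta$ for some choice $\sigma$.

In the first case, apply equality interpolation to
$$(p(t_1)=x\wedge t_2=t_1')\ \wedge\ p(u)=x\ \vdash\ t_1=u\vee t_2=u.$$
We get terms $v_1(x),\dots,v_n(x)$ of the link sort such that, if there are links over $x$, one of them is some $v_i(x)$. Let $\sigma(x)$ be the first $v_i(x)$ with $p(v_i(x))=x$. Then $\alpha$ and $\beta$ are defined by quantifier-free case distinctions.

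In the second case, let $\sigma(x)$ be the smaller link over $x$. The formulae
$$p(t)=x\wedge t<t'\wedge a(t')<a(t)\qquad\text{and}\qquad p(u)=x\wedge u<u'\wedge a(u)<a(u')$$
are jointly unsatisfiable, because they force $t=u=\sigma(x)$. Any interpolant serves as $\theta_a$, and $\theta_b$ is obtained in the same way. This proves the claim.

Let $\Phi(x)$ be the quantifier-free formula expressing (8), with $\theta_a,\theta_b$ in place of $\alpha,\beta$. If $e\in U$, then (L5) provides links over all points of $Q_e$, so $T^*\vdash Q_e(x)\to\Phi(x)$.

If $e\in V_k$, then $Q_e(x)\wedge Tor_k(x)$ holds in a simple model, hence in a model of $T^*$. By Lemma A.2, $\Phi$ fails at some point of that torus, so $T^*\nvdash Q_e(x)\to\Phi(x)$.

A decision procedure for $T^*$ would thus separate $U$ from $V$. ∎

### A.2 Proofs for Section 4

**Theorem 4.1.** *A decidable theory with no function symbols other than finitely many constants has a universal strong repair to which all its models expand.*

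*Proof.* Add a free constant $d_s$ of each sort $s$. Let $\Sigma_0$ be the resulting signature and $S_0$ the set of universal consequences of $T$. For a quantifier-free formula $\alpha(\bar x,\bar y)$, put
$$\alpha^N\ \equiv\ \bigwedge_{i\le N}\alpha(\bar x,\bar y^i)\wedge\bigwedge_{i<j\le N}\bar y^i\cap\bar y^j=\emptyset.$$

*Step 1: new predicates.* Suppose that $\Sigma_n$ and $S_n$ are defined. Consider triples consisting of quantifier-free $\Sigma_n$-formulae $\alpha(\bar x,\bar y)$, $\beta(\bar x,\bar z)$ and a number $N\ge1$. Call a triple *bounded* if $\alpha^N\wedge\beta^N$ is $S_n$-unsatisfiable.

For each bounded triple, add a predicate $P(\bar x)$. Also add a predicate $F_i(\bar x,u)$ for each variable in $\bar y^1\cdots\bar y^N\bar z^1\cdots\bar z^N$, where $u$ has the sort of that variable. Write $Hit(\bar x,\bar y)$ for the disjunction of the well-sorted atoms $F_i(\bar x,y_j)$, and add the axioms
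$$
\begin{aligned}
&F_i(\bar x,u_1)\wedge F_i(\bar x,u_2)\to u_1=u_2,\\
&\alpha(\bar x,\bar y)\to P(\bar x)\vee Hit(\bar x,\bar y),\\
&\beta(\bar x,\bar z)\to\neg P(\bar x)\vee Hit(\bar x,\bar z).
\end{aligned}\tag{9}
$$
This defines $\Sigma_{n+1}$ and $S_{n+1}$. Let $\Sigma_\omega$ and $S_\omega$ be the unions.

In any model of $S_n$, the symbols of any one bounded triple can be interpreted so that (9) holds. Indeed, fix a value of $\bar x$. One of $\alpha,\beta$ does not have $N$ pairwise disjoint solutions, say $\alpha$. Make $P(\bar x)$ false, and let the $F_i(\bar x,\cdot)$ enumerate the entries of a maximal family of pairwise disjoint solutions of $\alpha$. Every solution meets this family. (If $\bar y$ is empty, then $\alpha$ is simply false at $\bar x$.) The case of $\beta$ is symmetric, with $P(\bar x)$ true.

Hence every model of $S_n$ expands to a model of $S_\omega$.

*Step 2: new functions.* Call the predicates $F_i$ *functional*. For later use, we also allow a computable set of predicates of $T$ to be declared functional, provided that $T$ proves the first line of (9) for them.

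For each functional predicate $F$, with values of sort $s$, add a function symbol $h_F$ and the axioms
$$F(\bar x,u)\to h_F(\bar x)=u,\qquad F(\bar x,h_F(\bar x))\vee h_F(\bar x)=d_s.$$
Let $T^*$ be the resulting universal theory. Each model of $S_\omega$ has a unique expansion to a model of $T^*$. So every model of $T$ expands to $T^*$, and $T^*$ is conservative over $T$.

*Step 3: decidability.* In a flat conjunction, replace each equation $h_F(\bar x)=u$ by the equivalent formula
$$F(\bar x,u)\vee(u=d_s\wedge\forall v\,\neg F(\bar x,v)).$$
This gives a universal $\Sigma_\omega$-formula $\varphi$.

Let $\Delta$ consist of the axioms (9) for the triples whose symbols occur in $\varphi$, then for the triples whose symbols occur in those axioms, and so on. The set $\Delta$ is finite, because the formulae of a triple use only symbols from earlier stages. By Step 1, any model of $S_0\cup\Delta$ expands to a model of $S_\omega$, by interpreting the missing symbols stage by stage. So we must decide the satisfiability of $S_0\cup\Delta\cup\{\varphi\}$.

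All these formulae are universal, and the only function symbols are the finitely many constants. We may therefore restrict to structures whose elements are the values of the constants and of the free variables of $\varphi$. Instantiate the quantifiers of $\Delta$ and $\varphi$ with these terms. We obtain a quantifier-free formula, to be tested modulo $T$ with the new predicates free.

Guess the truth values of the new atoms. Whenever two atoms with the same predicate receive different values, require their argument tuples to differ. What remains is an instance of $SMT(T)$.

For a $\Sigma_n$-formula, the same procedure decides $S_n$-satisfiability using only the first $n$ stages. By induction, the bounded triples can be recognized, so the signature is computable. For a fixed finite set of symbols, $\Delta$ is contained in a fixed finite set, and there are polynomially many instances. That restriction is therefore in NP if $SMT(T)$ is.

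*Step 4: strong amalgamation.* Let $\mathcal M_1,\mathcal M_2\models T^*$ share the substructure $\mathcal A$. Let $\Gamma$ consist of their $\Sigma_\omega$-diagrams and the following *separating literals*, where $F$ is functional, $b\in\mathcal M_1\setminus\mathcal A$ and $c\in\mathcal M_2\setminus\mathcal A$:

- $b\ne c$;
- $\neg F(\bar m,c)$, for $\bar m$ from $\mathcal M_1$;
- $\neg F(\bar m,b)$, for $\bar m$ from $\mathcal M_2$.

It suffices to show that $S_\omega\cup\Gamma$ is consistent. Indeed, restrict a model of it to the elements of $\mathcal M_1\cup\mathcal M_2$ and expand it to $T^*$. By the separating literals, no functional predicate acquires a new value on a tuple from $\mathcal M_1$ or from $\mathcal M_2$. So the functions $h_F$ are preserved, and we have a strong amalgam.

A finite part of $\Gamma$ consists of a formula $\alpha(\bar a,\bar b)$ true in $\mathcal M_1$, a formula $\beta(\bar a,\bar c)$ true in $\mathcal M_2$, and $r$ separating literals over $\bar a,\bar b,\bar c$. Put $N=r+1$, and choose $n$ such that $\alpha$ and $\beta$ are $\Sigma_n$-formulae.

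Suppose that $(\alpha,\beta,N)$ were bounded. An atom $F_i(\bar a,b_j)$ would imply $b_j=h_{F_i}(\bar a)\in\mathcal A$, so $Hit(\bar a,\bar b)$ is false. By (9), $P(\bar a)$ holds in $\mathcal M_1$. In the same way, $\neg P(\bar a)$ holds in $\mathcal M_2$. This is impossible, since $\mathcal A$ is a substructure of both.

Hence some model of $S_n$, and so some model of $S_\omega$, satisfies $\alpha^N\wedge\beta^N$. Each of the $N^2$ pairs $(\bar y^i,\bar z^j)$ gives an interpretation of $\bar a,\bar b,\bar c$ satisfying $\alpha\wedge\beta$.

For fixed $i$, a separating literal of the first or second kind excludes at most one value of one entry of $\bar z^j$. The $\bar z^j$ are pairwise disjoint, so the literal fails for at most one $j$. The third kind is symmetric. Thus at most $rN<N^2$ pairs violate a separating literal, and some pair satisfies the given finite part of $\Gamma$.

Compactness and Theorem 2.1(2) complete the proof. ∎

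**Theorem 4.3.** *Every decidable theory has a partial repair.*

*Proof.* Replace each function symbol $f$ of $T$, constants included, by a predicate $G_f$ for its graph. Let $T^\flat$ be the set of universal sentences true in all the structures so obtained from models of $T$. It is decidable, by reading $G_f(\bar x,u)$ as $f(\bar x)=u$. Apply the preceding proof to $T^\flat$, with the $G_f$ declared functional, and call the result $T'$.

The models of $T^*$ are obtained as follows. Take a model of $T'$ and declare its elements defined. Add to each sort a non-empty set of undefined elements, one of which is named $\bot$. On tuples with an undefined entry, the predicates of $T'$ are false and its functions return $\bot$. Finally, put
$$f(\bar x)=\begin{cases}h_{G_f}(\bar x)&\text{if }G_f(\bar x,h_{G_f}(\bar x)),\\ \bot&\text{otherwise.}\end{cases}$$

This class has universal axioms, because $T'$ does. It is stably infinite, because undefined elements can be added freely. To amalgamate two models strongly, amalgamate their defined parts strongly in $T'$ and take the union of their undefined parts.

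To decide a formula, eliminate each $f$ by its definition and flatten. Guess which variables are undefined, and which of these are equal to one another or to $\bot$. This evaluates all literals involving undefined elements and leaves an instance of $SMT(T')$. The NP bound follows from Step 3.

Every model of $T$ yields a model of $T^\flat$ with total graphs, and this expands to $T'$. This proves condition 2 of Definition 4.2 and one direction of condition 1.

For the other direction, let $\varphi^\downarrow$ hold in a model of $T^*$, and name the subterms of $\varphi$ by variables. All of them are defined, so the corresponding graph atoms hold in the defined part. The relational form of $\varphi$ is therefore $T^\flat$-satisfiable, and $\varphi$ is $T$-satisfiable. ∎

*Proof of Corollary 4.4.* Decidability follows from [17], and equality interpolation from Theorem 2.1(4). For an arrangement $\rho$ of the shared variables, $\varphi_1\wedge\rho$ is $T_1$-satisfiable iff $\varphi_1^\downarrow\wedge\rho$ is $T_1^*$-satisfiable. Now apply the Nelson–Oppen criterion to both unions. ∎

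### A.3 Proofs for Section 5

Let $\Lambda$ be a computable set of formulae $\lambda(\bar x,\bar u)$ such that $T\vdash\forall\bar x\exists\bar u\,\lambda$. Let $T^\Lambda$ extend $T$ with tuples of function symbols $\bar s_\lambda$ and the axioms $\lambda(\bar x,\bar s_\lambda(\bar x))$. Every model of $T$ expands to $T^\Lambda$.

**Lemma A.4.**

1. *$SMT(T^\Lambda)$ reduces to the $T$-satisfiability of conjunctions of quantifier-free formulae and instances of formulae of $\Lambda$.*
2. *Let two models of $T^\Lambda$ share a substructure. Suppose that their reducts have a strong amalgam $\mathcal M\models T$ whose embeddings preserve the formulae of $\Lambda$. Then $\mathcal M$ expands to a strong amalgam in $T^\Lambda$.*

*Proof.* In a model of $T$, any partial choice of witnesses for $\lambda$ extends to a total one.

For 1, flatten the input and replace each tuple $\bar s_\lambda(\bar x)$, some component of which occurs in it, by fresh variables $\bar u$. Add $\lambda(\bar x,\bar u)$ and the constraints saying that equal arguments have equal values. A model of the result provides a partial choice of witnesses.

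For 2, use the given witnesses on tuples from $\mathcal M_1$ and on tuples from $\mathcal M_2$. The two prescriptions overlap only on tuples from $\mathcal A$, where they agree. ∎

**Theorem 5.1.** *A universal theory with computable $\forall\exists$-consequences has a strong repair, to which all its models expand, if it is Horn or quantifier-free stable.*

*Proof.* The hypothesis says that the $T$-satisfiability of $\exists\forall$-sentences is decidable.

*The Horn case.* Let $\Lambda$ consist of the formulae $\forall\bar z(\gamma(\bar x,\bar z)\to\gamma(\bar x,\bar u))$, where $\gamma$ is a conjunction of atoms. Write $\bar s_\gamma$ for the corresponding functions. These formulae are universal, so $T^\Lambda$ is decidable by Lemma A.4.

Let $\mathcal M_1,\mathcal M_2\models T^\Lambda$ share $\mathcal A$. Let $\Gamma$ be the union of their positive diagrams in the signature of $T$. A finite part of $\Gamma$ has the form $\alpha(\bar a,\bar b)\wedge\beta(\bar a,\bar c)$. The formula $\beta(\bar a,\bar s_\beta(\bar a))$ holds in $\mathcal M_2$, hence in $\mathcal A$ and in $\mathcal M_1$. Therefore:

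(∗) Every finite part of $\Gamma$ holds in $\mathcal M_1$ after $\bar c$ is reinterpreted by elements of $\mathcal A$.

In particular, $T\cup\Gamma$ is consistent. Being Horn, it has a model $\mathcal M$ whose elements are values of ground terms and which satisfies only the ground atoms entailed by $T\cup\Gamma$.

Suppose that a conjunction of atoms $\gamma(\bar m,\bar z)$, with $\bar m$ from $\mathcal M_1$, has a solution in $\mathcal M$. Then $T$ and a finite part of $\Gamma$ entail $\exists\bar z\,\gamma(\bar m,\bar z)$. By (∗), there is a solution in $\mathcal M_1$. Hence the homomorphism $\mathcal M_1\to\mathcal M$ is an embedding (take $\bar z$ empty) and preserves the formulae of $\Lambda$. The same holds for $\mathcal M_2$.

If an equality $b=c$ held in $\mathcal M$, then (∗) would put $b$ in $\mathcal A$. So the amalgam is strong, and Lemma A.4 applies.

*The stable case.* Let $T'$ be the definitional extension of $T$ with a predicate for each universal formula. For each quantifier-free formula $\kappa(\bar x,\bar y,\bar z)$ of $T$, find an $m$ that excludes (6). This can be done by search, using $SMT(T)$. Let $\lambda_\kappa(\bar x;\bar y_1,\dots,\bar y_m,\bar z_1,\dots,\bar z_m)$ be
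$$\forall\bar y\bigvee_{j\le m}\kappa(\bar x,\bar y,\bar z_j)\quad\vee\quad\forall\bar z\bigvee_{i\le m}\neg\kappa(\bar x,\bar y_i,\bar z).$$
In $T'$ this is a disjunction of two atoms.

Witnesses for $\lambda_\kappa$ exist for every value of $\bar x$. Otherwise we could choose $\bar y_1,\bar z_1,\dots,\bar y_m,\bar z_m$ in this order, taking $\bar y_i$ with $\neg\kappa(\bar x,\bar y_i,\bar z_j)$ for all $j<i$, and $\bar z_j$ with $\kappa(\bar x,\bar y_i,\bar z_j)$ for all $i\le j$. These tuples would satisfy (6).

Let $\Lambda$ consist of the $\lambda_\kappa$, and put $T^*=(T')^\Lambda$. The existential closure of a Boolean combination of universal formulae is equivalent to an $\exists\forall$-sentence. So $T^*$ is decidable by Lemma A.4.

Let $\mathcal M_1,\mathcal M_2\models T^*$ share $\mathcal A$. Let $\Gamma$ consist of the following ground sentences, in the signature of $T$ with constants for the elements:

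- all $\alpha(\bar a,\bar b,\bar c)$ such that $\mathcal M_1\models\forall\bar z\,\alpha(\bar a,\bar b,\bar z)$;
- all $\beta(\bar a,\bar b,\bar c)$ such that $\mathcal M_2\models\forall\bar y\,\beta(\bar a,\bar y,\bar c)$;
- all $b\ne c$.

Suppose that $T\cup\Gamma$ has a model, and let $\mathcal M$ be its substructure generated by the constants. Then $\mathcal M\models T$, and every element of $\mathcal M$ has the form $t(\bar a,\bar b,\bar c)$. So every universal formula true of a tuple in $\mathcal M_1$ or $\mathcal M_2$ remains true in $\mathcal M$. False universal formulae remain false, since their counterexamples persist. Thus $\mathcal M$ is a strong amalgam in $T'$, and Lemma A.4 applies.

It remains to prove that $T\cup\Gamma$ is consistent. If it is not, compactness gives $\alpha$ and $\beta$ as above with
$$\alpha(\bar x,\bar y,\bar z)\wedge\beta(\bar x,\bar y,\bar z)\vdash_T\bar y\cap\bar z\ne\emptyset.$$
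Let $\kappa$ be $\neg\alpha\vee\bar y\cap\bar z\ne\emptyset$, so that $\beta\vdash_T\kappa$. The witnesses $\bar s_{\lambda_\kappa}(\bar a)$ lie in $\mathcal A$; call them $\bar b_1',\dots,\bar b_m',\bar c_1',\dots,\bar c_m'$. One of the two atoms of $\lambda_\kappa$ holds in $\mathcal A$, hence in both models.

If it is the first, then $\mathcal M_1\models\kappa(\bar a,\bar b,\bar c_j')$ for some $j$. But $\alpha(\bar a,\bar b,\bar c'_j)$ holds in $\mathcal M_1$, and $\bar b$ does not meet $\mathcal A$. This is a contradiction.

If it is the second, then $\mathcal M_2\models\neg\kappa(\bar a,\bar b'_i,\bar c)$ for some $i$. But $\beta(\bar a,\bar b'_i,\bar c)$ holds in $\mathcal M_2$, and $\beta\vdash_T\kappa$. This is again a contradiction. ∎

**Corollary 5.2.** *Commutative semigroups and commutative rings with $0\ne1$ have stably infinite strong repairs.*

*Proof.* *Semigroups.* Add a constant whose powers are pairwise distinct. The resulting Horn theory $T$ has only infinite models. It is conservative, because a commutative semigroup $S$ embeds in $S^1\times\mathbb N$, where $S^1$ is $S$ with a unit adjoined. By Theorem 5.1, it suffices to decide the $T$-satisfiability of $\exists\forall$-sentences.

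The unsatisfiable sentences are recursively enumerable. A satisfiable one holds in a finitely generated model, that is, in a quotient of some $\mathbb N^k\setminus\{0\}$. The corresponding congruence extends to $\mathbb N^k$, and every congruence on $\mathbb N^k$ is definable in Presburger arithmetic [8, 10]. Given a Presburger formula and a value for the constant, we can decide whether they define a model of $T$ satisfying the sentence. So the satisfiable sentences are recursively enumerable too.

*Rings.* Take $\Lambda$ as in the Horn case, but only for those $\gamma(\bar x,\bar z)$ that are systems of linear equations in $\bar z$. By Lemma A.4, satisfiability reduces to conjunctions of polynomial equations $E$, disequations, and statements that certain linear systems are unsolvable.

Homomorphisms preserve equations and solvability. So such a conjunction, with $0\ne1$ included, holds in some ring iff it holds in $\mathbb Z[\bar x]/(E)$. This is decidable, because solvability of linear systems over $\mathbb Z[\bar x]$ is decidable [3].

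A ring extension $A\subseteq B$ is *pure* if every finite linear system over $A$ that is solvable in $B$ is solvable in $A$. Equivalently, $K\to K\otimes_AB$ is injective for every $A$-module $K$ [13, Theorem 4.89]. Pure extensions preserve the formulae of $\Lambda$.

Because of the new functions, a common substructure $\mathcal A$ is pure in $\mathcal M_1$ and in $\mathcal M_2$. Put $\mathcal M=\mathcal M_1\otimes_{\mathcal A}\mathcal M_2$. For each $\mathcal M_1$-module $K$ we have $K\otimes_{\mathcal M_1}\mathcal M=K\otimes_{\mathcal A}\mathcal M_2$. So $\mathcal M_1\to\mathcal M$ is a pure embedding, and by symmetry so is $\mathcal M_2\to\mathcal M$.

If $m_1\otimes1=1\otimes m_2$, then the class of $m_1$ vanishes in $(\mathcal M_1/\mathcal A)\otimes_{\mathcal A}\mathcal M_2$. By purity, $m_1\in\mathcal A$. The amalgam is therefore strong, and Lemma A.4 applies.

Finally, a non-zero ring $R$ is pure in the infinite ring $R[X]$. The new functions extend from $R$ to $R[X]$, which gives stable infiniteness. ∎
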